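\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\oop}{\mathrm{op}}
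\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Nat}{Nat}

\begin{document}

\title[Trivial singularity category without smoothness]{A proper dg algebra with trivial singularity category which is not smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field of characteristic zero, we construct a proper dg algebra which is not homologically smooth, although all its dg modules with finite-dimensional cohomology are perfect. Its perfect derived category is saturated in the sense of Bondal and Kapranov, but has no strong generator. The proof identifies the singularity category with the general fibre of a noncommutative formal deformation of an abelian surface. By gluing, we obtain uncountably many inequivalent examples over the rational numbers.
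\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a dg algebra over a field $k$ which is \emph{proper}, that is, has finite-dimensional total cohomology. Its \emph{singularity category} is the quotient
\[
\D_{\sg}(A):=\D_{\fd}(A)/\per(A)
\]
of the derived category of dg modules with finite-dimensional total cohomology by the perfect ones. When $\D_{\sg}(A)=0$, the dg algebra $A$ is said to have \emph{finite global dimension} \cite[Section 4.1]{JYZ}, or to be \emph{regular} \cite[Definition 2.1]{Go}. This holds if $A$ is \emph{smooth}, that is, perfect over $A^{\oop}\ten_kA$.

It is a basic question whether, conversely, $\D_{\sg}(A)=0$ forces $A$ to be smooth when $k$ is perfect. (An inseparable field extension shows that some condition on $k$ is needed.) The answer is positive for ordinary finite-dimensional algebras, for connective dg algebras \cite{RS}, for finite-dimensional dg algebras \cite{Or20}, and for coconnective dg algebras with semisimple $\h^0$, see \cite[Section 2]{Go}. More generally, it is positive when $\per(A)$ has a dg embedding into the perfect derived category of a smooth and proper dg algebra \cite[Section 1.3]{Or23}. The general case is recorded as unknown in \cite[Section 2]{Go}. Our main result is that the answer is negative, even over $\mathbb{C}$.

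\begin{Thm}\label{thm:main}
Let $k$ be a field of characteristic zero. There is a proper dg $k$-algebra $A$ with the following properties.
\begin{itemize}
\item[(a)] $\D_{\sg}(A)=0$ and $\D_{\sg}(A^{\oop})=0$.
\item[(b)] $\per(A)$ has no strong generator. In particular, $A$ is not smooth, and $\D_{\sg}(A^{\oop}\ten_kA)\neq0$.
\item[(c)] $\h^*(A)$ is concentrated in degrees $0,\dots,3$, the algebra $\h^0(A)$ has finite global dimension, $DA\cong A[3]$ in $\D(A)$, and $\per(A)$ has a bounded $t$-structure with noetherian heart.
\end{itemize}
\end{Thm}

Bondal and Kapranov \cite{BK} call an Ext-finite triangulated category \emph{saturated} if all covariant and contravariant cohomological functors of finite type on it are representable. Bondal and Van den Bergh \cite{BV} proved that an idempotent complete Ext-finite triangulated category with a strong generator is saturated. The same word is also used for smooth and proper dg categories \cite{TV}. The next result shows that the converse of the theorem of Bondal and Van den Bergh fails, even in the presence of a classical generator, and that the two uses of the word differ.

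\begin{Cor}\label{cor:saturated}
Let $A$ be as in Theorem~\ref{thm:main}. Then $\per(A)$ is saturated, but it has no fully faithful triangle functor to an Ext-finite triangulated category with a strong generator.
\end{Cor}

Proper dg algebras with no dg embedding into a smooth and proper one were first found by Efimov \cite{Ef}, and another pathology of proper dg algebras was found recently in \cite{HSW}. The point of Theorem~\ref{thm:main} is that the singularity category vanishes, which requires control of all dg modules with finite-dimensional cohomology.

Our approach has a parallel in the localisation theorem of Jin, Yang and Zhou \cite{JYZ}. They compute the singularity category of a proper dg algebra by following $\per$ and $\D_{\fd}$ along the adjoint functors of a decomposition into a closed and an open part. We work with the closed fibre of a formal deformation, in place of a recollement. The singularity category then turns out to be the open part, that is, the general fibre.

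\begin{Thm}[Theorem~\ref{thm:localisation}]\label{thm:intro-localisation}
Let $\cH$ be a formal thickening of a smooth projective variety $Y$ over $k[[z]]$, possibly noncommutative, and let $A$ be the derived endomorphism algebra in $\cH$ of a vector bundle generating $\D^b(Y)$. Then $A$ is proper, and there is a short exact sequence of triangulated categories
\[
\D^b_{\cC}(\cH)\longrightarrow\D^b_{\cN}(\cH)\longrightarrow\D_{\sg}(A).
\]
Here $\cN$ consists of the objects on which $z$ has coherent kernel and cokernel, and $\cC$ of the objects of $\cN$ killed by a power of $z$. Moreover, $\D_{\sg}(A)=0$ if and only if no non-zero coherent sheaf on $Y$ lifts to $\cH$.
\end{Thm}

In a commutative deformation, points always lift. In Section~\ref{s:surface} we deform an abelian surface in three directions at once. A gerbe and a deformation of the variety obstruct the sheaves with support of positive dimension, and a Poisson bracket obstructs the remaining ones. So the singularity category vanishes. On the other hand, $z$ is not nilpotent on $\per(A)$, and this rules out a strong generator.

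Finally, we use the localisation theorem of \cite{JYZ} to glue copies of $A$. Over a countable field there are only countably many smooth and proper dg algebras up to quasi-isomorphism, because they are homotopically finitely presented \cite{TV}. In contrast, we have

\begin{Thm}[Theorem~\ref{thm:continuum}]
Over a countable field of characteristic zero, there are $2^{\aleph_0}$ proper dg algebras with trivial singularity category whose perfect derived categories are pairwise inequivalent.
\end{Thm}

Several ingredients are borrowed from deformation theory. Flat deformations of abelian categories, and the use of torsion objects to generate a formal deformation, are due to Lowen and Van den Bergh \cite{LV06,LV15}. General fibres were studied as Verdier quotients in \cite{HMS}. The three directions of deformation appear to first order in \cite{To}, and Moyal and gerby deformations of complex tori appear in \cite{BBP}.

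Two questions are not settled here. One is the case of perfect fields of positive characteristic. The other is whether a proper dg algebra over a perfect field is smooth when its perfect derived category has a strong generator. This stronger hypothesis is the one called regularity in \cite{Or23}.

\subsection*{Notation}
Throughout, $k$ is a field of characteristic zero and $D=\Hom_k(?,k)$. Categories and functors are $k$-linear, and dg modules are right dg modules. A triangulated category is \emph{Ext-finite} if $\bigoplus_n\Hom(M,N[n])$ is finite-dimensional for all objects $M,N$. For an object $G$, we write $\thick(G)$ and $\Loc(G)$ for the thick and the localising subcategory generated by $G$. We write $\langle G\rangle_n$ for the objects obtained from $G$ by finite direct sums, shifts, direct summands and at most $n-1$ cones. If $\langle G\rangle_n$ is the whole category for some $n$, then $G$ is a \emph{strong generator}. In that case every classical generator is strong.

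\section{Formal thickenings}

In this section we set up the abelian categories to be used. Let $Y$ be a smooth projective variety over $k$.

\subsection{The derived category of $Y$}\label{ss:Y}
Let $\Mod\cO_Y$ be the category of all sheaves of $\cO_Y$-modules. In $\D(\Mod\cO_Y)$, let $\D_{\qc}(Y)$ and $\D^b(Y)$ consist of the complexes with quasi-coherent cohomology and with bounded coherent cohomology, respectively. Fix a very ample line bundle $\cO(1)$ and put
\[
G:=\cO\oplus\cO(1)\oplus\cdots\oplus\cO(\dim Y).
\]
Then $G$ is a compact generator of $\D_{\qc}(Y)$ and $\thick(G)=\D^b(Y)$, see \cite{BV,Or09}. The derived endomorphism algebra of $G$ is smooth and proper \cite{TV}. Hence, for $W\in\D_{\qc}(Y)$,
\begin{equation}\label{eq:Y-saturated}
W\in\D^b(Y)\iff\dim\bigoplus_n\Hom(G,W[n])<\infty.
\end{equation}

\subsection{Thickenings}
For an object $M$ of a $k[[z]]$-linear abelian category, denote by $M_n$ the kernel of $z^n\colon M\to M$. We call $M$ \emph{divisible} if $zM=M$.

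\begin{Def}
A \emph{formal thickening} of $Y$ is a $k[[z]]$-linear Grothendieck category $\cH$ together with a functor $i_*\colon\Mod\cO_Y\to\cH$ such that
\begin{itemize}
\item[(T1)] every object $M$ of $\cH$ is the union of the $M_n$;
\item[(T2)] $i_*$ is an equivalence onto the full subcategory of objects killed by $z$;
\item[(T3)] every injective object of $\cH$ is divisible.
\end{itemize}
A coherent sheaf $F$ \emph{lifts} to $\cH$ if $i_*F\cong N_1$ for some divisible object $N$ of $\cH$.
\end{Def}

If $N$ is divisible, then $N_n$ is a flat deformation of $N_1$ over $k[z]/(z^n)$ for every $n$, which explains the terminology. We regard objects killed by $z$ as $\cO_Y$-modules. Define full subcategories $\cC\subset\cN\subset\cG$ of $\cH$ by
\begin{align*}
\cG&:=\{M\mid M_1\text{ and }M/zM\text{ are quasi-coherent}\},\\
\cN&:=\{M\mid M_1\text{ and }M/zM\text{ are coherent}\},\\
\cC&:=\{M\in\cN\mid z^nM=0\text{ for some }n\}.
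\end{align*}

\begin{Lem}\label{lem:G}
\begin{itemize}
\item[(a)] $\cG$ is closed in $\cH$ under kernels, cokernels, extensions and filtered colimits.
\item[(b)] An object of $\cH$ belongs to $\cC$ if and only if it has a finite filtration whose factors are coherent $\cO_Y$-modules. The category $\cC$ is a Serre subcategory of $\cG$, and it is noetherian.
\item[(c)] $\cC=\cN$ if and only if no non-zero coherent sheaf lifts to $\cH$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Closure under filtered colimits is clear. A short exact sequence $0\to L\to M\to N\to0$ in $\cH$ gives an exact sequence of $\cO_Y$-modules
\begin{equation}\label{eq:snake}
0\to L_1\to M_1\to N_1\to L/zL\to M/zM\to N/zN\to0.
\end{equation}
So if two of $L,M,N$ belong to $\cG$, then so does the third. Since $(M/M_n)_1=M_{n+1}/M_n$, induction shows that $M\in\cG$ implies $M_n\in\cG$ for all $n$.

Let $f\colon M\to N$ be a morphism in $\cG$. It remains to show that $f(M)\in\cG$, and for this it suffices to treat each $f(M_n)$. Assume $f(M_n)\in\cG$. Then $f(M_{n+1})/f(M_n)$ is the image of the morphism of quasi-coherent sheaves
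\[
M_{n+1}/M_n\longrightarrow(N/f(M_n))_1,
\]
and therefore $f(M_{n+1})\in\cG$.

(b) For $M\in\cN$, multiplication by $z^n$ embeds the quasi-coherent sheaf $M_{n+1}/M_n$ into $M_1$. So $M_{n+1}/M_n$ is coherent, and the objects of $\cC$ have a filtration as claimed. The converse follows from \eqref{eq:snake}. The other statements follow from this description and (a).

(c) A non-zero divisible object $N$ with $N_1$ coherent lies in $\cN$ and not in $\cC$. Conversely, assume that no non-zero coherent sheaf lifts, and let $M\in\cN$. The images of the $M_n$ in the coherent sheaf $M/zM$ form an exhaustive ascending chain of quasi-coherent subsheaves. Thus $M=M_n+zM$ for some $n$, and $N:=M/M_n$ is divisible. The sheaf $N_1=M_{n+1}/M_n$ is coherent, so it is zero. By (T1) we get $N=0$, that is, $M\in\cC$.
\end{proof}

\subsection{Restriction to the closed fibre}
The functor $i_*$ is exact and has the right adjoint $M\mapsto M_1$. Deriving gives an adjoint pair
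\[
i_*\colon\D(\Mod\cO_Y)\rightleftarrows\D(\cH)\colon i^!.
\]

\begin{Lem}\label{lem:triangle}
The functor $i^!$ preserves direct sums. For $M\in\D(\cH)$ there is a triangle
\begin{equation}\label{eq:triangle}
i_*i^!M\longrightarrow M\xrightarrow{\ z\ }M\longrightarrow i_*i^!M[1],
\end{equation}
and hence there are short exact sequences
\begin{equation}\label{eq:ses}
0\to\h^{n-1}(M)/z\h^{n-1}(M)\to\h^n(i^!M)\to\h^n(M)_1\to0.
\end{equation}
In particular, for an $\cO_Y$-module $F$ the unit of adjunction fits into a triangle
\begin{equation}\label{eq:unit}
F\longrightarrow i^!i_*F\longrightarrow F[-1]\longrightarrow F[1].
\end{equation}
\end{Lem}

\begin{proof}
If $I$ is a complex of divisible objects, then $0\to I_1\to I\xrightarrow{z}I\to0$ is exact. So $I\mapsto I_1$ preserves quasi-isomorphisms between such complexes. Every complex has a K-injective resolution with injective terms, and these terms are divisible by (T3). This gives \eqref{eq:triangle}, and shows that $i^!I\cong I_1$ for every complex $I$ of divisible objects. Such complexes are closed under direct sums, so $i^!$ preserves direct sums.
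\end{proof}

\section{A localisation theorem for formal thickenings}

Let $\cH$ be a formal thickening of $Y$. Put $\bar G:=i_*G$, and let $A$ be the dg endomorphism algebra of an injective resolution of $\bar G$ in $\cH$. It is a dg algebra over $k[[z]]$, but properness and smoothness will always refer to $k$. For a subcategory $\mathcal{X}$ of $\cH$, let $\D^b_{\mathcal{X}}(\cH)\subset\D(\cH)$ consist of the complexes with bounded cohomology in $\mathcal{X}$.

\begin{Thm}\label{thm:localisation}
The dg algebra $A$ is proper. There is a $k[[z]]$-linear triangle equivalence $\Loc(\bar G)\simeq\D(A)$ which takes $\bar G$ to $A$ and restricts to equivalences
\[
\D^b_{\cC}(\cH)\simeq\per(A),\qquad\D^b_{\cN}(\cH)\simeq\D_{\fd}(A).
\]
Thus $\D_{\sg}(A)\simeq\D^b_{\cN}(\cH)/\D^b_{\cC}(\cH)$. This category is zero if and only if no non-zero coherent sheaf on $Y$ lifts to $\cH$.
\end{Thm}

\begin{proof}
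Put $\cT:=\Loc(\bar G)\subset\D(\cH)$. By Lemma~\ref{lem:G}(a), the objects of $\cT$ have cohomology in $\cG$, so $i^!\cT\subset\D_{\qc}(Y)$ by \eqref{eq:ses}. We have
\begin{equation}\label{eq:adjunction}
\Hom(\bar G,M[n])\cong\Hom(G,i^!M[n]).
\end{equation}
As $i^!$ preserves direct sums, $\bar G$ is a compact generator of $\cT$. By Keller's theorem \cite[Section 4]{Ke}, the derived Hom functor out of $\bar G$ is an equivalence $\cT\simeq\D(A)$. By \eqref{eq:unit} and \eqref{eq:adjunction}, there are exact sequences
\begin{equation}\label{eq:cohomology-A}
\Ext^n_Y(G,G)\longrightarrow\h^n(A)\longrightarrow\Ext^{n-1}_Y(G,G),
\end{equation}
so $A$ is proper.

Next we check that $\cG\subset\cT$. Since $\D_{\qc}(Y)=\Loc(G)$, the category $\cT$ contains $i_*F$ for every quasi-coherent sheaf $F$. For $M\in\cG$, it therefore contains all $M_n$. Hence it contains their union $M$, which is the cone of an endomorphism of $\bigoplus_nM_n$.

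By Lemma~\ref{lem:G}(b), $\D^b_{\cC}(\cH)$ is the thick subcategory generated by the coherent sheaves. So it equals $\thick(\bar G)$, which corresponds to $\per(A)$.

As in \cite[Lemma 2.5]{JYZ}, the right adjoint $i^!$ detects $\D_{\fd}$. Namely, by \eqref{eq:Y-saturated} and \eqref{eq:adjunction}, an object $M\in\cT$ corresponds to an object of $\D_{\fd}(A)$ if and only if $i^!M\in\D^b(Y)$. The outer terms of \eqref{eq:ses} are quasi-coherent, and $\h^n(M)_1=0$ implies $\h^n(M)=0$ by (T1). So $i^!M\in\D^b(Y)$ if and only if $M\in\D^b_{\cN}(\cH)$. The last statement now follows from Lemma~\ref{lem:G}(c).
\end{proof}

The next result allows us to pass from $A$ to $A^{\oop}$.

\begin{Prop}\label{prop:duality}
Assume that $Y$ is a surface with trivial canonical bundle. Then $DA\cong A[3]$ in $\D(A)$. If $\D_{\sg}(A)=0$, then $\D_{\sg}(A^{\oop})=0$.
\end{Prop}

\begin{proof}
Let $S\in\cT$ correspond to $DA\in\D_{\fd}(A)$, and put $W:=i^!S\in\D^b(Y)$. Then $\Hom(M,S)\cong D\Hom(\bar G,M)$, naturally in $M\in\cT$. Since $z$ kills $\bar G$, taking $M=S$ shows that $z$ is zero on $S$. By \eqref{eq:triangle},
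\begin{equation}\label{eq:split}
i_*W\cong S\oplus S[-1].
\end{equation}
For $F\in\D^b(Y)$, the unit and Serre duality give a natural map
\[
\Hom(F,W)\cong D\Hom(G,i^!i_*F)\longrightarrow D\Hom(G,F)\cong\Hom(F,G[2]).
\]
It is induced by a morphism $c\colon W\to G[2]$.

Let $m\gg0$. Then $\Hom(\cO(-m),W[n])=\h^0(Y,\h^n(W)(m))$ for all $n$, and $\Ext^j_Y(G,\cO(-m))=0$ for $j\neq2$. By \eqref{eq:unit}, the space $\Hom(\cO(-m),W[n])$ vanishes for $n\notin\{-3,-2\}$, and for $n=-2$ it is mapped by $c$ isomorphically onto $\Hom(\cO(-m),G)$. So $W$ has cohomology only in degrees $-3$ and $-2$, and $\h^{-2}(W)\cong G$. Now \eqref{eq:split} gives $S\cong\bar G[3]$, that is, $DA\cong A[3]$.

Applying $D$, we get $DA\cong A[3]$ in $\D(A^{\oop})$ as well. The functor $D$ is a duality between $\D_{\fd}(A)$ and $\D_{\fd}(A^{\oop})$. So $\D_{\fd}(A)=\thick(A)$ implies $\D_{\fd}(A^{\oop})=\thick(DA)=\per(A^{\oop})$.
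\end{proof}

\section{A thickening of an abelian surface}\label{s:surface}

In this section we construct a formal thickening to which no non-zero coherent sheaf lifts. Assume that $k\neq\Q$, and fix $b\in k\setminus\Q$.

\subsection{The universal vector extension}
Let $C$ be the elliptic curve $y^2=4x^3-4x$. Let $o$ be its point at infinity, $o'=(0,0)$, and put $U=C\setminus\{o\}$ and $U'=C\setminus\{o'\}$. Then $x\in\cO(U)$ and $x^{-1}\in\cO(U')$. Let $\partial$ be the vector field dual to $\omega=dx/y$, so that $\partial x=y$ and $\partial y=6x^2-2$. The function $h=y/(2x)\in\cO(U\cap U')$ satisfies
\[
\partial h=x+x^{-1},\qquad\operatorname{res}_{o'}(h\omega)=1.
\]
In particular, the \v{C}ech class $[h]$ is a basis of $\h^1(C,\cO_C)$. If a line bundle of degree $d$ on $C$ has transition functions $g_{\alpha\beta}$, then the residue formula for the degree gives
\begin{equation}\label{eq:degree}
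[\partial g_{\alpha\beta}/g_{\alpha\beta}]=\kappa d\,[h],
\end{equation}
where the sign $\kappa=\pm1$ depends only on conventions.

Glue $\cO_U[t]$ and $\cO_{U'}[t']$ by $t'=t+h$ to a quasi-coherent sheaf of algebras $\cR_C$. This is the sheaf of functions on the universal vector extension of $C$, compare \cite{La}. It has the $\cO_C$-linear derivation $v=d/dt=d/dt'$. Moreover, $\partial$ extends to a derivation of $\cR_C$ by $\partial t=-x$ and $\partial t'=x^{-1}$, and $[v,\partial]=0$.

From now on,
\[
Y:=C\times C,\qquad\cR:=\cR_C\boxtimes\cR_C.
\]
For $t,t',h,v,\partial$, a subscript $1$ or $2$ indicates the factor. Thus $\cR$ is locally a polynomial algebra in two variables over $\cO_Y$, and it has four commuting derivations $v_1,v_2,\partial_1,\partial_2$. The classes $[h_1],[h_2]$ form a basis of $\h^1(Y,\cO_Y)$. Part (a) of the following lemma is well known.

\begin{Lem}\label{lem:R}
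\begin{itemize}
\item[(a)] $\h^0(Y,\cR)=k$ and $\h^1(Y,\cR)=0$.
\item[(b)] Let $(a_\alpha)$ be a \v{C}ech $0$-cochain of $\cR$ such that $(a_\beta-a_\alpha)$ is a cocycle of $\cO_Y$, with class $\lambda_1[h_1]+\lambda_2[h_2]$. Then $v_ia_\alpha=\lambda_i$ for $i=1,2$ and all $\alpha$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Filter $\cR_C$ by the subsheaves $\cR_C^{\le n}$ of polynomials of degree at most $n$. Each factor is $\cO_C$, and the connecting map from $\h^0$ of the $n$-th factor to $\h^1$ of the $(n-1)$-st factor sends $1$ to $n[h]\neq0$. By induction, $\h^0(\cR_C^{\le n})=k$, the space $\h^1(\cR_C^{\le n})$ maps isomorphically to $\h^1$ of the $n$-th factor, and $\h^1(\cR_C^{\le n-1})\to\h^1(\cR_C^{\le n})$ is zero. Hence $\h^*(C,\cR_C)=k$, and we conclude by the K\"unneth formula.

(b) Refine the cover so that each member lies in a product of two of the opens $U,U'$. Let $t_{1\alpha},t_{2\alpha}$ be the corresponding coordinates. After subtracting $\lambda_1t_{1\alpha}+\lambda_2t_{2\alpha}$ and a suitable cochain of $\cO_Y$, the $a_\alpha$ glue to a global section of $\cR$. It is constant by (a). Now apply $v_i$.
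\end{proof}

\subsection{The construction}
Equip the sheaf $\cR[[z]]$ with the $k[[z]]$-bilinear product
\[
f\star g:=\sum_{l\ge0}\frac{z^{2l}}{l!}\,\partial_1^l(f)\,\partial_2^l(g).
\]
This is a Moyal product in normal ordering. It is associative because $\partial_1$ and $\partial_2$ are commuting derivations. The operators
\[
\delta_1:=v_1+bz\,\partial_2,\qquad\delta_2:=v_2-bz\,\partial_1
\]
commute with each other and with $\partial_1,\partial_2$, so they are derivations for $\star$. Let $\cW$ be the sheaf of $k[[z]]$-algebras generated by $(\cR[[z]],\star)$ and two elements $\nabla_1,\nabla_2$, subject to
\begin{equation}\label{eq:relations}
[\nabla_i,f]=\delta_i(f)\quad(f\in\cR[[z]]),\qquad[\nabla_1,\nabla_2]=z.
\end{equation}
Let $\cH$ be the category of sheaves of left $\cW$-modules such that each of $z,\nabla_1,\nabla_2$ acts locally nilpotently on every stalk. It is closed under submodules, quotients and direct sums in the category of all $\cW$-modules. So it is a Grothendieck category, and it satisfies (T1). For an $\cO_Y$-module $F$ put
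\[
i_*F:=\cR\ten_{\cO_Y}F,\qquad z=0,\quad\nabla_i=v_i\ten1.
\]

We need two local constructions. We describe them on $V=U\times C$. On $U'\times C$, replace $t_1$ by $t_1'$.

First, let $P^{(n)}$ be the sheaf $\cR[z]/(z^n)$ on $V$, on which $\cR[[z]]$ acts by left $\star$-multiplication, and
\[
\nabla_1(m)=\delta_1(m),\qquad\nabla_2(m)=\delta_2(m)+z\,m\star t_1.
\]
As $\partial_2t_1=0$, we have $m\star t_1=mt_1$ and $\delta_1(t_1)=1$. So the relations \eqref{eq:relations} hold. On the factors of the $z$-adic filtration $\nabla_i$ acts as $v_i$, so it is locally nilpotent on $P^{(n)}$. Thus for every open $V'\subset V$, the extension by zero of $P^{(n)}|_{V'}$ belongs to $\cH$.

Secondly, the sections $\nabla_1$ and $\nabla_2':=\nabla_2-zt_1$ of $\cW$ over $V$ commute. For $M\in\cH$ put
\[
M^\flat:=\ker\nabla_1\cap\ker\nabla_2'\subset M|_V.
\]
If $s\in M^\flat(V')$ and $z^ns=0$, then $f\mapsto fs$ is a $\cW$-linear map
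\begin{equation}\label{eq:section}
P^{(n)}|_{V'}\longrightarrow M|_{V'}.
\end{equation}

\begin{Prop}\label{prop:thickening}
The functor $M\mapsto M^\flat$ is exact, and $\cH$ is a formal thickening of $Y$.
\end{Prop}

\begin{proof}
Let $M\in\cH$ be killed by $z$, and put $F=\ker\nabla_1\cap\ker\nabla_2$. Locally, the Weyl algebra on $t_1,t_2,\nabla_1,\nabla_2$ acts $\cO_Y$-linearly on $M$, and the $\nabla_i$ are locally nilpotent. In characteristic zero this implies that $k[t_1,t_2]\ten_kF\to M$ is bijective (Kashiwara's lemma). So $i_*F\cong M$, and (T2) follows.

For such $M$, the Koszul complex $M\to M^2\to M$ of $\nabla_1,\nabla_2'$ is locally the tensor product of $F$ with the de Rham complex of $k[t_1,t_2]$. So it has cohomology only in degree $0$. By the filtration $(M_n)_n$, the same holds for every $M\in\cH$. Therefore $M\mapsto M^\flat$ is exact.

Let $I\in\cH$ be injective. Any germ of $I^\flat$ is represented by some $s\in I^\flat(V')$ with $z^ns=0$. Multiplication by $z$ is a monomorphism $P^{(n)}\to P^{(n+1)}$, and extension by zero is exact. So the map \eqref{eq:section} extends to $P^{(n+1)}|_{V'}$, which shows that $s\in zI(V')$. Thus the epimorphism $I^\flat\to(I/zI)^\flat$ is zero. By (T2), $I/zI$ vanishes on $V$, and likewise on $U'\times C$. This proves (T3).
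\end{proof}

\begin{Lem}\label{lem:long}
For every $n\ge1$ there is $Q\in\cC$ with $z^{n-1}Q\neq0$.
\end{Lem}

\begin{proof}
Let $\mathfrak{m}\subset\cO_Y$ be the ideal of a closed point $p\in V$, and put
\[
J:=\bigoplus_{j=0}^{n-1}z^j\,\mathfrak{m}^{n-j}\cR\subset P^{(n)}.
\]
The $v_i$ preserve $\mathfrak{m}^a\cR$, and the $\partial_i$ map it into $\mathfrak{m}^{a-1}\cR$. In the formulas for the action of $\cW$, each $\partial_i$ comes with at least one factor $z$. So $J$ is a submodule. The quotient $Q=P^{(n)}/J$ is supported at $p$, and we extend it by zero to $Y$. For $0\le j<n$ we have $z^jQ/z^{j+1}Q\cong i_*(\cO_Y/\mathfrak{m}^{n-j})$. Now use Lemma~\ref{lem:G}(b).
\end{proof}

\subsection{Obstructions}
We recall how operators act on determinants. Let $R$ be a commutative ring with a derivation $\delta$. A \emph{$\delta$-operator} on an $R$-module $M$ is an additive map $\nabla$ with $\nabla(fm)=\delta(f)m+f\nabla(m)$. Equivalently, $1+\varepsilon\nabla$ is an automorphism of $M[\varepsilon]/(\varepsilon^2)$ which is semilinear for $1+\varepsilon\delta$.

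Suppose that $M$ has a finite resolution $Q_\bullet$ by finitely generated projective modules. The determinant $\det M=\bigotimes_j(\det Q_j)^{(-1)^j}$ is functorial in isomorphisms and compatible with base change \cite{KM}. Hence $\nabla$ induces a $\delta$-operator on $\det M$, compatibly with localisation. To compute it, lift $\nabla$ to a chain map of $\delta$-operators on $Q_\bullet$ and use the Leibniz rule. In particular, let $\nabla_1,\nabla_2$ be operators for two commuting derivations, and suppose that $[\nabla_1,\nabla_2]$ is multiplication by $c\in R$. The commutator of their lifts is $R$-linear and homotopic to $c$. It acts on $\det M$ by its alternating trace, so
\begin{equation}\label{eq:det}
[\nabla_1,\nabla_2]=c\sum_j(-1)^j\operatorname{rank}Q_j\quad\text{on }\det M.
\end{equation}

\begin{Lem}\label{lem:support}
If a coherent sheaf $F$ lifts to $\cH$, then it has finite support.
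\end{Lem}

\begin{proof}
Let $N$ be divisible with $N_1=i_*F$, and put $M=N_2$. Modulo $z^2$ the product $\star$ is the commutative one. So $M$ is a quasi-coherent module of finite type over $\cR[z]/(z^2)$. It is flat over $k[z]/(z^2)$, and $M/zM\cong\cR\ten F$. The sections of $\cR$ over affine opens are regular rings, so $M$ locally has a finite projective resolution, whose reduction modulo $z$ resolves $\cR\ten F$.

Let $L=\det M$, and let $r$ be the rank of $F$. By \eqref{eq:det}, the invertible module $L$ has $\delta_i$-operators $\nabla_i$ with $[\nabla_1,\nabla_2]=rz$. Its reduction modulo $z$ is $\cR\ten\det F$, with the operators $v_i\ten1$.

Choose an affine open cover of $Y$ and local generators $\bar e_\alpha$ of $\det F$, with $\bar e_\beta=g_{\alpha\beta}\bar e_\alpha$. Lift them to generators $e_\alpha$ of $L$. Then $e_\beta=g_{\alpha\beta}(1+z\varphi_{\alpha\beta})e_\alpha$ for a $1$-cocycle $\varphi$ of $\cR$. By Lemma~\ref{lem:R}(a), we may choose the lifts so that $\varphi=0$. Write $\nabla_ie_\alpha=za_{i\alpha}e_\alpha$, where the $a_{i\alpha}$ are sections of $\cR$. The Leibniz rule and the commutator relation give
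\[
a_{1\beta}-a_{1\alpha}=b\,\frac{\partial_2g_{\alpha\beta}}{g_{\alpha\beta}},\qquad
a_{2\beta}-a_{2\alpha}=-b\,\frac{\partial_1g_{\alpha\beta}}{g_{\alpha\beta}},\qquad
v_1a_{2\alpha}-v_2a_{1\alpha}=r.
\]
Let $d_1$ and $d_2$ be the degrees of $\det F$ on $C\times\{o\}$ and $\{o\}\times C$. Restricting to these curves and using \eqref{eq:degree}, we see that the coefficient of $[h_i]$ in $[\partial_ig_{\alpha\beta}/g_{\alpha\beta}]$ is $\kappa d_i$. By Lemma~\ref{lem:R}(b), $v_1a_{2\alpha}=-b\kappa d_1$ and $v_2a_{1\alpha}=b\kappa d_2$. Therefore
\[
r=-b\kappa(d_1+d_2).
\]
Since $b\notin\Q$, we obtain $r=0$ and $d_1+d_2=0$.

As $r=0$, we have $\det F\cong\cO_Y(Z)$, where $Z$ is the effective divisor formed by the curves in the support of $F$, counted with their generic lengths. The intersection number of $Z$ with the ample divisor $C\times\{o\}+\{o\}\times C$ is $d_1+d_2=0$. So $Z=0$.
\end{proof}

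\begin{Prop}\label{prop:no-lift}
No non-zero coherent sheaf on $Y$ lifts to $\cH$.
\end{Prop}

\begin{proof}
Let $N$ be divisible with $N_1=i_*F$, where $F$ is coherent and non-zero. By Lemma~\ref{lem:support}, there is a closed point $p$ with $0<\dim_kF_p<\infty$. We may assume $p\in V$, the case $p\in U'\times C$ being the same. By exactness of $\flat$, the stalk $E:=(N_3)^\flat_p$ is a free $k[z]/(z^3)$-module with $E/zE\cong F_p$.

Choose $u_1,u_2\in\cO_{Y,p}$ such that
\[
w:=\partial_1(u_1)\partial_2(u_2)-\partial_1(u_2)\partial_2(u_1)
\]
takes the value $1$ at $p$. For instance, take uniformisers from the two factors and multiply one of them by a suitable unit. We have $(P^{(1)})^\flat=\cO_V$, so by exactness $u_i$ lifts to some $\tilde u_i\in(P^{(3)})^\flat_p$. The maps \eqref{eq:section} show that multiplication by $\tilde u_i$ preserves $E$. Moreover,
\[
\tilde u_1\star\tilde u_2-\tilde u_2\star\tilde u_1\equiv z^2w\pmod{z^3}.
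\]
Taking traces on $E$ over $k[z]/(z^3)$, we get
\[
0=z^2\operatorname{tr}_k(w\mid F_p)=z^2\dim_kF_p.
\]
This is impossible in characteristic zero.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:saturated}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $k\neq\Q$. Let $\cH$ be the thickening of Section~\ref{s:surface}, and let $A$ be the proper dg algebra of Theorem~\ref{thm:localisation}.

(a) By Theorem~\ref{thm:localisation} and Proposition~\ref{prop:no-lift}, $\D_{\sg}(A)=0$. By Proposition~\ref{prop:duality}, $\D_{\sg}(A^{\oop})=0$.

(b) Identify $\per(A)$ with $\D^b_{\cC}(\cH)$. If $z^m$ and $z^n$ vanish on two terms of a triangle, then $z^{m+n}$ vanishes on the third. Since $z$ kills $\bar G$, it follows that $z^n$ vanishes on $\langle\bar G\rangle_n$. By Lemma~\ref{lem:long}, $\langle\bar G\rangle_n\neq\per(A)$ for all $n$. So $\per(A)$ has no strong generator.

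If $A$ were smooth, then the diagonal bimodule would lie in $\langle A^{\oop}\ten_kA\rangle_n$ for some $n$. Tensoring with $M\in\per(A)$, which has finite-dimensional cohomology, would give $M\in\langle M\ten_kA\rangle_n\subset\langle A\rangle_n$. This is a contradiction. So the diagonal bimodule is a non-zero object of $\D_{\sg}(A^{\oop}\ten_kA)$.

(c) The bound on the degrees follows from \eqref{eq:cohomology-A}. The algebra $\h^0(A)=\End_Y(G)$ is triangular with diagonal entries $k$, so it has finite global dimension. Proposition~\ref{prop:duality} gives $DA\cong A[3]$. The standard $t$-structure on $\D^b_{\cC}(\cH)$ has heart $\cC$, which is noetherian by Lemma~\ref{lem:G}(b).

If $k=\Q$, construct $A$ over $k'=\Q(\sqrt2)$ and regard it as a dg $\Q$-algebra. This changes neither $\per$ nor $\D_{\fd}$, and the trace of $k'/\Q$ identifies the two duals of $A$. The argument for non-smoothness applies over $\Q$ without change.
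\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:saturated}]
Let $H$ be a contravariant cohomological functor of finite type on $\per(A)$. This means that $\bigoplus_nH(M[n])$ is finite-dimensional for every $M$. By \cite[Lemma 2.14]{CKN}, a contravariant cohomological functor with finite-dimensional values on the compact objects of a compactly generated triangulated category is the restriction of a representable functor. So $H\cong\Hom(?,X)$ for some $X\in\D(A)$. Evaluating at the shifts of $A$ gives $X\in\D_{\fd}(A)=\per(A)$. Covariant functors are treated in the same way, using $\per(A)^{\oop}\simeq\per(A^{\oop})$. So $\per(A)$ is saturated.

Let $\Phi\colon\per(A)\to\mathcal{U}$ be a fully faithful triangle functor, with $\mathcal{U}$ Ext-finite. For each $X\in\mathcal{U}$ the functor $\Hom(\Phi(?),X)$ is of finite type, hence representable. So $\Phi$ has a right adjoint, which is an essentially surjective triangle functor. It would take a strong generator of $\mathcal{U}$ to one of $\per(A)$, contrary to Theorem~\ref{thm:main}(b).
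\end{proof}

\section{An application of gluing}

In this section we produce many examples from the dg algebra $A$ constructed above. We use the following case of the localisation theorem for recollements.

\begin{Thm}[{\cite[Theorem 4.1 and Section 4.3]{JYZ}}]\label{thm:JYZ}
If $\Lambda=\left(\begin{smallmatrix}\Lambda'&0\\X&\Lambda''\end{smallmatrix}\right)$ is a proper triangular matrix dg algebra, then $\D_{\sg}(\Lambda')$ embeds fully faithfully into $\D_{\sg}(\Lambda)$, with quotient $\D_{\sg}(\Lambda'')$.
\end{Thm}

Consider the quiver with vertices $0,\dots,6$ and arrows $\xi_i\colon0\to i$ and $\eta_i\colon i\to6$ for $1\le i\le5$. Put $p_i=\eta_i\xi_i$. For $f\in\Q[[z]]$, let $B_f$ be the quotient of the path algebra over $k[[z]]$ by the relations
\begin{equation}\label{eq:B}
p_3=p_1+p_2,\qquad p_4=p_1+zp_2,\qquad p_5=p_1+fp_2.
\end{equation}
Let $e_i$ be the idempotent at $i$, so that $e_jB_fe_i$ is spanned by the paths from $i$ to $j$. All these $k[[z]]$-modules are free, and $e_6B_fe_0$ has the basis $p_1,p_2$. Put
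\[
\Lambda_f:=A\ten_{k[[z]]}B_f.
\]

\begin{Thm}\label{thm:continuum}
Each $\Lambda_f$ is proper and not smooth, and $\D_{\sg}(\Lambda_f)=0=\D_{\sg}(\Lambda_f^{\oop})$. If $k$ is countable, then the categories $\per(\Lambda_f)$ fall into $2^{\aleph_0}$ triangle equivalence classes.
\end{Thm}

\begin{proof}
The dg algebra $\Lambda_f$ is an iterated triangular matrix algebra. Its diagonal entries are $A$, and its other entries are finite direct sums of copies of $A$. So it is proper, and both singularity categories vanish by Theorems~\ref{thm:JYZ} and~\ref{thm:main}(a).

Define $F_i\colon\per(A)\to\per(\Lambda_f)$ by $F_i(M)=M\ten_{k[[z]]}e_iB_f$. By d\'evissage,
\begin{equation}\label{eq:F}
\Hom(F_iM,F_jN)\cong\Hom(M,N)\ten_{k[[z]]}e_jB_fe_i.
\end{equation}
So $F_i$ is fully faithful, with essential image $\thick(e_i\Lambda_f)$. By Corollary~\ref{cor:saturated}, $\per(\Lambda_f)$ has no strong generator, and hence $\Lambda_f$ is not smooth.

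If $k$ is countable, then $\per(\Lambda_f)$ has only countably many isomorphism classes of objects. So it suffices to prove the following claim, which then implies that each equivalence class contains $\per(\Lambda_f)$ for only countably many $f$.

\smallskip
\emph{Claim. If $\Psi\colon\per(\Lambda_f)\to\per(\Lambda_{f'})$ is a triangle equivalence with $\Psi(e_i\Lambda_f)\cong e_i\Lambda_{f'}$ for all $i$, then $f=f'$.}
\smallskip

Let $F_i'$ be the functors for $f'$. There are autoequivalences $\Theta_i$ of $\per(A)$ with $\Psi F_i\cong F_i'\Theta_i$. If there is an arrow $i\to j$, then $e_jB_fe_i$ and $e_jB_{f'}e_i$ have rank one, and \eqref{eq:F} gives natural isomorphisms
\[
\Hom(\Theta_iM,\Theta_jN)\cong\Hom(F_iM,F_jN)\cong\Hom(M,N)\cong\Hom(\Theta_iM,\Theta_iN).
\]
The quiver is connected, so all $\Theta_i$ are isomorphic, as additive functors, to a single $\Theta$.

Let $\mathcal{Z}$ be the commutative ring of natural endomorphisms of the identity functor of $\per(A)$. Let $\theta$ be its automorphism defined by $\theta(c)_{\Theta M}=\Theta(c_M)$. By \eqref{eq:F}, the ring $\bigoplus_{i,j}\Nat(F_i,F_j)$ of natural transformations is $\mathcal{Z}\ten_{k[[z]]}B_f$. Thus $\Psi$ induces a $\theta$-semilinear ring isomorphism
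\[
\mathcal{Z}\ten_{k[[z]]}B_f\longrightarrow\mathcal{Z}\ten_{k[[z]]}B_{f'}
\]
which fixes the $e_i$. It multiplies each arrow by a unit of $\mathcal{Z}$, so it sends $p_i$ to $\mu_ip_i$ for some units $\mu_i$. Comparing coefficients of $p_1$ and $p_2$ in \eqref{eq:B}, we find that all $\mu_i$ are equal, and then that
\[
\theta(z)=z,\qquad\theta(f)=f'\quad\text{in }\mathcal{Z}.
\]
Every object of $\per(A)$ is killed by a power of $z$. So on $M$ and $\Theta M$, the series $f$ acts as one and the same polynomial in $z$ with rational coefficients. Therefore $\theta(z)=z$ implies $\theta(f)=f$, and $f-f'$ acts as zero on $\per(A)$. A non-zero power series is a unit times a power of $z$, and no power of $z$ vanishes on $\per(A)$ by Lemma~\ref{lem:long}. Hence $f=f'$.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:JYZ} also shows that if $B$ is any proper dg algebra and $X$ is any dg $A$-$B$-bimodule with finite-dimensional total cohomology, then $\Lambda=\left(\begin{smallmatrix}B&0\\X&A\end{smallmatrix}\right)$ satisfies $\D_{\sg}(\Lambda)\simeq\D_{\sg}(B)$. By Corollary~\ref{cor:saturated}, $\per(\Lambda)$ does not embed into the perfect derived category of any smooth and proper dg algebra. So no condition on the singularity category alone can guarantee such an embedding.
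\end{Rem}

\end{document}
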